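\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newenvironment{pf}[1]{\par\medskip\noindent{\bf #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{\sc Regularity of $n/2$-Harmonic Maps by Iterated Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n>1$ be odd and let $\cN\subset\R^m$ be a smooth closed manifold. A theorem of Da Lio says that the critical points $u\in\dot H^{n/2}(\R^n,\cN)$ of
$$\cL_n(u)=\int_{\R^n}|(-\Delta)^{n/4}u|^2\,dx$$
are locally H\"older continuous. We give a short proof, which yields $u\in C^{0,\alpha}(\R^n)$ for every $\alpha<1$. A test function is projected successively onto the tangent spaces along finer and finer regularizations of $u$. The limit is tangent along $u$, and each discarded piece contributes a quadratic error. The proof needs no change of gauge, no three-term commutators, no Lorentz or Hardy spaces and no localization.
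\end{abstract}

{\small\noindent{\bf Key words.} Fractional harmonic maps, regularity, frequency envelopes, parallel transport.\par
\noindent{\bf MSC.} 58E20, 35B65, 35J60, 35R11.}

\section{Introduction}

The paper \cite{DL} deals with the energy
\begin{equation}\label{energy}
\cL_n(u)=B(u,u),\qquad B(f,g)=\int_{\R^n}(-\Delta)^{n/4}f\cdot(-\Delta)^{n/4}g\,dx,
\end{equation}
in odd dimension $n=2p+1>1$, for maps with values in a smooth compact submanifold $\cN\subset\R^m$ without boundary. Its main result is the local H\"older continuity of the critical points, the weak $n/2$-harmonic maps. That proof, like the later ones known to us, turns the Euler equation into a Schr\"odinger system with an antisymmetric potential and then changes gauge. Here we keep the equation in its original form and work on the test functions.

Let $\Pi$ be the nearest point projection onto $\cN$, extended to a map in $C_c^\infty(\R^m,\R^m)$. Put $P^T=d\Pi$ and $P^N=I-P^T$. At a point of $\cN$ these are the orthogonal projections onto the tangent and normal spaces. The Euler equation reads
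\begin{equation}\label{EL}
B(u,\varphi)=0\quad\text{for all }\varphi\in H^{n/2}\cap L^\infty(\R^n,\R^m)\text{ with }P^N(u)\varphi=0 .
\end{equation}

We need some notation at the scale $2^{-k}$, $k\in\Z$. Fix a radial function $\chi\in C^\infty_c(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and let $S_k$ be the Fourier multiplier with symbol $\chi(2^{-k}\xi)$. For $u\in\dot H^{n/2}(\R^n,\cN)$ set
$$
v_k=\Pi(S_ku),\qquad
\gamma_k^2=\int_{\R^n}\min\Big\{\frac{|\xi|}{2^k},\frac{2^k}{|\xi|}\Big\}\,|\xi|^n|\hat u(\xi)|^2\,d\xi,\qquad
\eps_k=\sum_{j\ge k}\gamma_j^2 .
$$
Summing two geometric series gives $\sum_{k\in\Z}\gamma_k^2\le4\cL_n(u)$, so $\eps_k\to0$ as $k\to\infty$. We shall see in Lemma \ref{approx} that $v_k$ takes values in $\cN$ when $\gamma_k\le\delta$, for a constant $\delta=\delta(n,\cN)\in(0,1]$. Test functions $w\in H^{2n}(\R^n,\R^m)$ are measured by
$$
\|w\|_{(k)}=2^{nk/2}\|w\|_{L^2}+2^{-3nk/2}\|\nabla^{2n}w\|_{L^2},
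$$
which is the $H^{2n}$ norm of $w(2^{-k}\cdot)$.

The proof rests on two facts that hold for every map of finite energy, harmonic or not. The first splits a test function into a field tangent along $u$ and a series of fields normal along the maps $v_j$.

\begin{Proposition}\label{split}
There is an integer $K=K(n,m)\ge1$ with the following property. Let $u\in\dot H^{n/2}(\R^n,\cN)$, let $\eps_k\le\delta^2$, and put $k_i=k+iK$. Then every $\psi\in H^{2n}(\R^n,\R^m)$ can be written as
$$
\psi=\varphi+\sum_{i\ge0}w_i\quad\text{in }H^{n/2}(\R^n,\R^m),
$$
where $\varphi\in H^{n/2}\cap L^\infty$, $w_i\in H^{2n}$ and
$$
P^N(u)\varphi=0,\qquad P^T(v_{k_i})w_i=0,\qquad
\sum_{i\ge0}\|w_i\|_{(k_i)}^2\le C\|\psi\|_{(k)}^2 .
$$
\end{Proposition}

The second says that the first variation in a normal direction is quadratically small.

\begin{Theorem}\label{normal}
Let $u\in\dot H^{n/2}(\R^n,\cN)$ and $\gamma_k\le\delta$. If $w\in H^{2n}(\R^n,\R^m)$ and $P^T(v_k)w=0$, then
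$$
|B(u,w)|\le C\gamma_k^2\,\|w\|_{(k)} .
$$
\end{Theorem}

For an $n/2$-harmonic map, these two facts bound the energy at frequencies $|\xi|\sim2^k$ by $C\sum_{j\ge k}\gamma_j^4$. This forces $\gamma_k$ to decay geometrically, and we obtain \cite[Theorem 1.3]{DL} in the following global form.

\begin{Theorem}\label{main}
Let $n>1$ be odd and let $\cN\subset\R^m$ be a smooth closed submanifold. Every weak $n/2$-harmonic map $u\in\dot H^{n/2}(\R^n,\cN)$ belongs to $C^{0,\alpha}(\R^n,\cN)$ for all $0<\alpha<1$.
\end{Theorem}

For completeness we add the subcritical bootstrap. It gives the other conclusions on $n/2$-harmonic maps stated in \cite{DL}, and is not needed for Theorem \ref{main}.

\begin{Theorem}\label{smooth}
Under the assumptions of Theorem \ref{main}, $u\in C^\infty(\R^n,\cN)$ and $(-\Delta)^{n/4}u\in L^q(\R^n)$ for all $2\le q\le\infty$.
\end{Theorem}

Let us comment on the method. The field $\varphi$ in Proposition \ref{split} is the limit of
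$$
P^T(v_{k_i})\cdots P^T(v_{k_1})P^T(v_{k_0})\psi .
$$
Orthogonal projections do not increase length, so these fields stay bounded although $\sum_j\gamma_j$ is not yet known to converge. This observation takes the place of the antisymmetric potential and of the gauge. Smallness comes from high frequencies rather than from small balls, so there are no cut-off functions and no tails to estimate. Apart from Plancherel's theorem and the Sobolev embedding, the only inequalities we quote are Moser's product and chain rules for derivatives of integer order. The method does use the constraint $u\in\cN$ and the equation on all of $\R^n$. It does not reprove the results on general antisymmetric systems, or on solutions in a subdomain, in the papers cited below.

We turn to earlier work. The regularity of harmonic maps from surfaces is due to H\'elein \cite{Hel}, and the role of antisymmetry was discovered by Rivi\`ere \cite{Riv}. Da Lio and Rivi\`ere treated $1/2$-harmonic maps on the line, into spheres in \cite{DLR1} and into general targets in \cite{DLR2}; see \cite{MS} for another approach. In higher dimension, spheres were treated by Schikorra \cite{Sch1} and general targets by Da Lio \cite{DL}. The closest later works are \cite{Sch2,Sch3}, where the gauge is found by minimization, and \cite{DLS}, which covers a family of $L^q$ energies. All three combine a gauge with three-term commutators, Lorentz spaces and localized estimates. The recent gauge-free argument of Di Fratta \cite{DF} concerns second order systems in the plane, with a sphere as target or with an assumption on the divergence of the potential.

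Several of our ingredients come from elsewhere. The sequence $(\gamma_k)$ is a frequency envelope in the sense of Tao \cite{Tao1}. Iterated projection is the classical discrete form of parallel transport, and transport from scale to scale is the idea behind Tao's renormalization of wave maps \cite{Tao1} and his caloric gauge \cite{Tao2}. The approximation by $\Pi(S_ku)$ goes back to Schoen and Uhlenbeck \cite{SU}. The use of $P^N(u)\nabla u=0$ to write a normal component as a commutator appears in \cite{DLR2,DL,DLS}. What is new here, to our knowledge, is Proposition \ref{split} and its direct use in \eqref{EL}.

\medskip
The remaining sections are as follows.

- Section \ref{prelim} fixes the notation and estimates the maps $v_k$.

- Section \ref{euler} contains the proofs of Proposition \ref{split} and Theorem \ref{main}.

- Appendix \ref{comm} contains the proof of Theorem \ref{normal}.

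- Appendix \ref{higher} contains the proof of Theorem \ref{smooth}.

\section{Preliminaries: Sobolev spaces and smooth approximations}\label{prelim}

We use the unitary Fourier transform and write $\Lambda=(-\Delta)^{1/2}$, $\|\cdot\|_q=\|\cdot\|_{L^q(\R^n)}$ and $A_k=\{2^k\le|\xi|<2^{k+1}\}$. Unless stated otherwise, $C$ and the constants implied by $\lesssim$ depend only on $n$ and $\cN\subset\R^m$.

A bounded function $f$ belongs to $\dot H^s$, $s>0$, if $|\xi|^s\hat f\in L^2(\R^n\setminus\{0\})$. For $a\ge1$ we have $\|\nabla^aS_{-j}f\|_\infty\lesssim2^{-ja}\|f\|_\infty\to0$ as $j\to\infty$. Hence the origin $\xi=0$ can be ignored when derivatives of $f$ are estimated through $\hat f$.

Let $a\ge1$ be an integer, let $f,g$ be bounded with $\nabla^af,\nabla^ag\in L^2$, and let $G$ be smooth. Moser's inequalities state that
\begin{align}
\|\nabla^a(fg)\|_2&\le C_a\big(\|f\|_\infty\|\nabla^ag\|_2+\|g\|_\infty\|\nabla^af\|_2\big),\label{product}\\
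\|\nabla^aG(f)\|_2&\le C(a,G,\|f\|_\infty)\,\|\nabla^af\|_2 .\label{chain}
\end{align}
They follow from H\"older's inequality and the Gagliardo--Nirenberg inequality \cite{Nir}; see \cite[Chapter 13, \S3]{Tay}. In deriving \eqref{EL} and in Appendix \ref{higher} we also use the familiar extension of \eqref{chain} to real $s>0$,
\begin{equation}\label{chains}
\|G(f)\|_{\dot H^s}\le C(s,G,\|f\|_\infty)\,\|f\|_{\dot H^s}.
\end{equation}
To obtain it, take an integer $a>s$ and compare $G(f)$ with $G(S_kf)$. By \eqref{chain}, the $L^2(A_k)$ norm of $\widehat{G(f)}$ is at most a constant times $\|f-S_kf\|_2+2^{-ka}\|\nabla^aS_kf\|_2$. Now multiply by $2^{ks}$, square and sum over $k\in\Z$.

The form $B$ is invariant under dilations. Replacing $u$ by $u(2^{-k}\cdot)$ turns $\gamma_k$ into $\gamma_0$ and $v_k(2^{-k}\cdot)$ into $v_0$, so estimates at a single scale need only be proved for $k=0$. For instance, the Sobolev embedding gives
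\begin{equation}\label{sob}
\|w\|_\infty+2^{-nk}\|\Lambda^nw\|_\infty+2^{-nk/2}\|\Lambda^nw\|_2\lesssim\|w\|_{(k)} .
\end{equation}

\begin{Lemma}\label{approx}
There is $\delta=\delta(n,\cN)\in(0,1]$ such that, if $u\in\dot H^{n/2}(\R^n,\cN)$ and $\gamma_0\le\delta$, then $v_0$ takes values in $\cN$ and $\|u-v_0\|_2\lesssim\gamma_0$. Moreover each of the functions $f=v_0$, $P^T(v_0)$, $P^N(v_0)$ satisfies
\begin{equation}\label{bounds}
\begin{aligned}
\|\nabla^af\|_2&\lesssim\gamma_0&&(p+1\le a\le2n),\\
\|\nabla^af\|_\infty&\lesssim\gamma_0&&(1\le a\le2n),\\
|f(x+y)-f(x)|&\lesssim\gamma_0|y|^{1/2}&&(x,y\in\R^n).
\end{aligned}
\end{equation}
\end{Lemma}

\begin{pf}{Proof of Lemma \ref{approx}}
Let $U=S_0u$, so that $\|U\|_\infty\lesssim1$. The definition of $\gamma_0$ gives
$$
\int_{|\xi|\ge1}|\hat u|^2\,d\xi+\int_{|\xi|\le2}|\xi|^{n+1}|\hat u|^2\,d\xi\lesssim\gamma_0^2 .
$$
Since $n+1=2(p+1)$, Plancherel's theorem yields $\|u-U\|_2\lesssim\gamma_0$ and the first line of \eqref{bounds} for $f=U$. The other two lines for $f=U$ follow from Fourier inversion and the Cauchy--Schwarz inequality, because
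$$
\int_{|\xi|\le2}\frac{|\xi|^2}{|\xi|^{n+1}}\,d\xi<\infty,\qquad
\int_{\R^n}\frac{|e^{iy\cdot\xi}-1|^2}{|\xi|^{n+1}}\,d\xi=C|y| .
$$
The three functions in the statement are smooth functions of $U$, so they inherit \eqref{bounds} by \eqref{chain} and the chain rule. Also $|u-v_0|=|\Pi(u)-\Pi(U)|\lesssim|u-U|$. Finally,
$$
\mathrm{dist}(U(x),\cN)\lesssim\int_{B_1(x)}|U(x)-u(y)|\,dy\lesssim\|\nabla U\|_\infty+\|u-U\|_2\lesssim\gamma_0 ,
$$
so $\Pi(U)$ takes values in $\cN$ if $\delta$ is small.
\end{pf}

After rescaling, the lemma shows that whenever $\gamma_k\le\delta$,
\begin{equation}\label{scaled}
\|u-v_k\|_2\lesssim2^{-nk/2}\gamma_k,\qquad\|\nabla^{2n}P^T(v_k)\|_2\lesssim2^{3nk/2}\gamma_k .
\end{equation}

\section{Euler Equation and H\"older Continuity}\label{euler}

As in \cite[Definition 3.1]{DL}, a map $u\in\dot H^{n/2}(\R^n,\cN)$ is weakly $n/2$-harmonic if $\frac{d}{dt}\cL_n(\Pi(u+t\varphi))$ vanishes at $t=0$ for every $\varphi\in H^{n/2}\cap L^\infty(\R^n,\R^m)$. By Taylor's formula and \eqref{chains},
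$$
\Pi(u+t\varphi)=u+tP^T(u)\varphi+O(t^2)\quad\text{in }\dot H^{n/2}.
$$
Thus the definition says that $B(u,P^T(u)\varphi)=0$, which is \eqref{EL}. Allowing only $\varphi\in C_c^\infty$ leads to the same equation. Indeed, a general $\varphi$ is the $L^2$ limit of a sequence $\varphi_l\in C_c^\infty$ bounded in $H^{n/2}\cap L^\infty$, and then $P^T(u)\varphi_l\rightharpoonup P^T(u)\varphi$ in $H^{n/2}$ by \eqref{chains}.

\begin{pf}{Proof of Proposition \ref{split}}
We may assume that $\|\psi\|_{(k)}=1$. Since $\eps_k\le\delta^2$, every $v_{k_i}$ takes values in $\cN$, and $P_i=P^T(v_{k_i})$ is an orthogonal projection at each point. Define
$$
\varphi_{-1}=\psi,\qquad\varphi_i=P_i\varphi_{i-1},\qquad w_i=\varphi_{i-1}-\varphi_i\qquad(i\ge0).
$$
Then $P_iw_i=0$, and by \eqref{sob}
\begin{equation}\label{bounded}
|\varphi_i|\le|\psi|\lesssim1\quad\text{for all }i .
\end{equation}

\noindent{\bf $\bullet$ Estimate of $\varphi_i$.}
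Let $d_i=2^{-3nk_i/2}\|\nabla^{2n}\varphi_i\|_2$. From \eqref{product}, \eqref{scaled} and \eqref{bounded} we get $d_0\lesssim1$ and
$$
d_i\le C_0\,2^{-3nK/2}d_{i-1}+C\gamma_{k_i}\qquad(i\ge1),
$$
where $C_0$ depends only on $n$ and $m$. Fix $K\ge1$ so that $C_02^{-3nK/2}\le\frac12$. Then $d_i^2\le\frac12d_{i-1}^2+C\gamma_{k_i}^2$, and hence $\sum_id_i^2\lesssim1+\eps_k\lesssim1$.

\medskip
\noindent{\bf $\bullet$ Estimate of $w_i$.}
Let $b_i=\|w_i\|_{(k_i)}$. We have $b_0\lesssim1$, because $|w_0|\le|\psi|$ and $d_0\lesssim1$. For $i\ge1$ the identity $P_{i-1}\varphi_{i-1}=\varphi_{i-1}$ gives $w_i=(P_{i-1}-P_i)\varphi_{i-1}$, so that
$$
|w_i|\lesssim|v_{k_{i-1}}-u|+|v_{k_i}-u| .
$$
By \eqref{scaled}, $b_i\lesssim\gamma_{k_{i-1}}+\gamma_{k_i}+d_{i-1}+d_i$. Therefore $\sum_ib_i^2\lesssim1$.

\medskip
\noindent{\bf $\bullet$ Passage to the limit.}
The series $\sum_iw_i$ converges absolutely in $L^2$. For $i\le l$, \eqref{sob} gives
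$$
|B(w_i,w_l)|\le\|\Lambda^nw_i\|_2\|w_l\|_2\lesssim2^{n(k_i-k_l)/2}\,b_ib_l\le2^{-(l-i)}b_ib_l .
$$
It follows that $\|\sum_{i=I}^Jw_i\|_{\dot H^{n/2}}^2\lesssim\sum_{i\ge I}b_i^2$, so the series converges in $H^{n/2}$. Thus $\varphi_i=\psi-\sum_{l\le i}w_l$ has a limit $\varphi$ in $H^{n/2}$, which is bounded by \eqref{bounded}. Finally,
$$
\|P^N(u)\varphi_i\|_2=\|(P_i-P^T(u))\varphi_i\|_2\lesssim\|v_{k_i}-u\|_2\to0,
$$
so $P^N(u)\varphi=0$.
\end{pf}

\begin{pf}{Proof of Theorem \ref{main}}
Let $k$ be so large that $\eps_k\le\delta^2$, and split $\psi\in H^{2n}$ as in Proposition \ref{split}. By \eqref{EL} we have $B(u,\varphi)=0$. Theorem \ref{normal} and the Cauchy--Schwarz inequality then give
$$
|B(u,\psi)|\le\sum_{i\ge0}|B(u,w_i)|\lesssim\sum_{i\ge0}\gamma_{k_i}^2\|w_i\|_{(k_i)}
\lesssim\Big(\sum_{j\ge k}\gamma_j^4\Big)^{1/2}\|\psi\|_{(k)} .
$$
Let $c_k^2=\int_{A_k}|\xi|^n|\hat u|^2\,d\xi$ and choose $\psi$ with $\hat\psi=\mathbf 1_{A_k}\hat u$. Then $B(u,\psi)=c_k^2$ and $\|\psi\|_{(k)}\lesssim c_k$, so
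\begin{equation}\label{key}
c_k^2\lesssim\sum_{j\ge k}\gamma_j^4\le\eps_kM_k,\qquad\text{where }M_k=\sup_{j\ge k}\gamma_j^2 .
\end{equation}

On $\{|\xi|<2^k\}$ the minimum in the definition of $\gamma_{k+1}^2$ is half of the one in $\gamma_k^2$. On $A_l$, $l\ge k$, it is at most $2^{k+1-l}$. Hence
$$
\gamma_{k+1}^2\le\tfrac12\gamma_k^2+4\sup_{l\ge k}c_l^2 .
$$
We apply this at every index $j\ge k$ and use \eqref{key}. Since $\eps_k$ and $M_k$ are nonincreasing, we obtain
$$
M_{k+1}\le\big(\tfrac12+C\eps_k\big)M_k .
$$
As $\eps_k\to0$, it follows that $M_k=O(2^{-\beta k})$ for every $\beta<1$. The first inequality in \eqref{key} now yields
\begin{equation}\label{decay}
c_k=O(2^{-\beta k})\quad\text{as }k\to\infty,\quad\text{for every }\beta<1 .
\end{equation}
By the Cauchy--Schwarz inequality $\int_{A_k}|\hat u|\,d\xi\lesssim c_k$. Therefore
$$
\int_{|\xi|\ge1}|\xi|^\alpha|\hat u|\,d\xi<\infty\quad\text{for every }\alpha\in(0,1),
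$$
and Fourier inversion gives $u-S_0u\in C^{0,\alpha}(\R^n)$. Since $S_0u$ is bounded and Lipschitz, the theorem follows.
\end{pf}

\appendix

\section{A Commutator Estimate}\label{comm}

In this appendix we work at the scale $k=0$. We write $v=v_0$ and $\gamma=\gamma_0$, and we assume that $\gamma\le\delta$. For a vector field $g$ put
$$
[g]=\sum_{b=0}^n\|\nabla^bg\|_\infty+\sum_{b=p}^n\|\nabla^bg\|_2 .
$$

\begin{Lemma}\label{commlemma}
Let $E$ be $P^T(v)$ or $P^N(v)$, and let $\beta$ be a multi-index of order $2p-1$ or $2p$. If $[g]<\infty$ and $Eg=0$, then
$$
\|E\Lambda\partial^\beta g\|_2\lesssim\gamma\,[g] .
$$
\end{Lemma}

\begin{pf}{Proof of Lemma \ref{commlemma}}
Let $h=\partial^\beta g$. Since $p\le|\beta|\le n-1$, we have $\|h\|_{H^1}\lesssim[g]$. We estimate $\Lambda(Eh)$ and $\Lambda(Eh)-E\Lambda h$ separately.

\medskip
\noindent{\bf $\bullet$ Estimate of $\Lambda(Eh)$.}
We have $Eh=E\partial^\beta g-\partial^\beta(Eg)$. By the Leibniz rule, $\nabla(Eh)$ is a sum of products $\nabla^aE\,\nabla^bg$ with $a\ge1$ and $2p\le a+b\le n$. In each product either $a\ge p+1$ or $b\ge p$. We put the corresponding factor in $L^2$ and the other in $L^\infty$. By \eqref{bounds},
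$$
\|\Lambda(Eh)\|_2=\|\nabla(Eh)\|_2\lesssim\gamma\,[g] .
$$

\noindent{\bf $\bullet$ Estimate of $\Lambda(Eh)-E\Lambda h$.}
The required bound follows from Calder\'on's commutator theorem \cite{Cal}, but we have a derivative to spare and can argue directly. For $h\in H^1$,
$$
\Lambda h(x)=C_n\int_{\R^n}\frac{2h(x)-h(x+y)-h(x-y)}{|y|^{n+1}}\,dy,
$$
where the integrals over $\{|y|>r\}$ converge in $L^2$ as $r\to0$. Hence $\Lambda(Eh)-E\Lambda h=C_n\int R_y\,|y|^{-n-1}dy$, with
\begin{align*}
R_y(x)={}&\big(2E(x)-E(x+y)-E(x-y)\big)h(x+y)\\
&+\big(E(x)-E(x-y)\big)\big(h(x-y)-h(x+y)\big).
\end{align*}
By \eqref{bounds}, $\|R_y\|_2\lesssim\gamma\min\{|y|^2,|y|^{1/2}\}\,\|h\|_{H^1}$. This is integrable against $|y|^{-n-1}dy$, so $\|\Lambda(Eh)-E\Lambda h\|_2\lesssim\gamma\,[g]$.
\end{pf}

\begin{pf}{Proof of Theorem \ref{normal}}
By scaling we may assume that $k=0$ and $\|w\|_{(0)}=1$. Since $n=2p+1$,
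$$
\Lambda^nv=-\sum_{i=1}^n\Lambda(-\Delta)^{p-1}\partial_i(\partial_iv),\qquad\Lambda^nw=\Lambda(-\Delta)^pw .
$$
We have $P^N(v)\partial_iv=0$ because $v$ takes values in $\cN$, and $[\partial_iv]\lesssim\gamma$ by \eqref{bounds}. We also have $P^T(v)w=0$, and $[w]\lesssim1$ by the Sobolev embedding. Thus Lemma \ref{commlemma} gives
$$
\|P^N(v)\Lambda^nv\|_2\lesssim\gamma^2,\qquad\|P^T(v)\Lambda^nw\|_2\lesssim\gamma .
$$
Taylor's formula for $u-v=\Pi(u)-\Pi(v)$ gives $|P^N(v)(u-v)|\lesssim|u-v|^2$. Using $w=P^N(v)w$, we write
\begin{align*}
B(u,w)&=\int\Lambda^nv\cdot w+\int(u-v)\cdot\Lambda^nw\\
&=\int P^N(v)\Lambda^nv\cdot w+\int(u-v)\cdot P^T(v)\Lambda^nw+\int P^N(v)(u-v)\cdot\Lambda^nw .
\end{align*}
By \eqref{sob} and Lemma \ref{approx}, we conclude that
$$
|B(u,w)|\lesssim\gamma^2+\gamma\|u-v\|_2+\|u-v\|_2^2\,\|\Lambda^nw\|_\infty\lesssim\gamma^2 .
$$
\end{pf}

\section{Higher Regularity}\label{higher}

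Once \eqref{decay} is known the problem is subcritical. It can then be handled by a direct estimate of the Fourier multiplier, in the spirit of \cite{Sch1}. Constants may now depend on $u$ and $s$.

\begin{pf}{Proof of Theorem \ref{smooth}}
By \eqref{decay}, $u\in\dot H^s$ for $s=\frac{n+1}2$. It suffices to show that $u\in\dot H^s$ with $s\ge\frac{n+1}2$ implies $u\in\dot H^{s+1/4}$, since both assertions then follow from the Sobolev embedding.

Let $Q=P^N(u)$ and $f=|\hat u|+|\hat Q|$. By \eqref{chains}, the functions $|\xi|^{n/2}f$ and $g=|\xi|^sf$ belong to $L^2$. By the Cauchy--Schwarz inequality, $g_1=|\xi|^{1/4}f$ belongs to $L^1$.

Take $\psi$ with $\hat\psi\in C_c^\infty(\{|\xi|>1\})$. For a matrix field $F$ set
$$
J(F)=B(u,F\psi)-\sum_{i=1}^n\int\partial_iu\cdot F\Lambda^{n-2}\partial_i\psi\,dx .
$$
By \eqref{EL} and the identity $Q\partial_iu=0$, we have $J(Q)=B(u,\psi)$. The functional $J$ vanishes on constant matrices. Moreover, as $j\to\infty$, the product of $S_{-j}Q-S_{-j}Q(0)$ with any Schwartz function tends to $0$ in the Schwartz class. Hence
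$$
B(u,\psi)=\lim_{j\to\infty}J(Q-S_{-j}Q).
$$
The Fourier transform of $Q-S_{-j}Q$ lies in $L^1\cap L^2$ and is dominated by $f$. Write $J$ in Fourier variables, with $\eta$ the frequency of $u$ and $\xi$ that of $\psi$. Its multiplier is $\eta\cdot(|\eta|^{n-2}\eta-|\xi|^{n-2}\xi)$, which is at most $C|\eta||\sigma|(|\eta|+|\sigma|)^{n-2}$ in absolute value, where $\sigma=\xi-\eta$. This bound is symmetric in $\eta$ and $\sigma$, and $\psi$ is arbitrary. So for almost every $|\xi|>1$,
$$
|\xi|^{s+1/4}|\hat u(\xi)|\lesssim\int_{|\sigma|\le|\eta|}|\xi|^{s+1/4-n}\,|\sigma|\,|\eta|^{n-1}f(\sigma)f(\eta)\,d\eta .
$$
In this integral $|\xi|\le2|\eta|$. Where $|\eta|\le2|\xi|$, the weight multiplying $f(\sigma)f(\eta)$ is at most $C|\sigma|^{1/4}|\eta|^s$. Where $|\eta|>2|\xi|$, we have $|\sigma|\ge|\eta|/2$, and since $n<2s$ the weight is at most $C|\xi|^{1/4-s}|\sigma|^s|\eta|^s$. Therefore
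$$
|\xi|^{s+1/4}|\hat u(\xi)|\lesssim(g_1*g)(\xi)+|\xi|^{1/4-s}\|g\|_2^2 .
$$
The right-hand side is in $L^2(\{|\xi|>1\})$, by Young's inequality and because $s-\frac14>\frac n2$. Thus $u\in\dot H^{s+1/4}$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{Cal} A.~P. Calder\'on, {\it Commutators of singular integral operators}, Proc. Nat. Acad. Sci. USA 53 (1965), 1092--1099.

\bibitem{DL} F. Da Lio, {\it Fractional harmonic maps into manifolds in odd dimension $n>1$}, Calc. Var. Partial Differential Equations 48 (2013), 421--445. Numbering refers to the preprint arXiv:1012.2741.

\bibitem{DLR1} F. Da Lio and T. Rivi\`ere, {\it Three-term commutator estimates and the regularity of $1/2$-harmonic maps into spheres}, Anal. PDE 4 (2011), 149--190.

\bibitem{DLR2} F. Da Lio and T. Rivi\`ere, {\it Sub-criticality of non-local Schr\"odinger systems with antisymmetric potentials and applications to half-harmonic maps}, Adv. Math. 227 (2011), 1300--1348.

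\bibitem{DLS} F. Da Lio and A. Schikorra, {\it On regularity theory for $n/p$-harmonic maps into manifolds}, Nonlinear Anal. 165 (2017), 182--197.

\bibitem{DF} G. Di Fratta, {\it A classical elliptic regularity approach to almost harmonic maps and related systems}, arXiv:2606.22468 (2026).

\bibitem{Hel} F. H\'elein, {\it Harmonic Maps, Conservation Laws and Moving Frames}, Cambridge Tracts in Mathematics 150, Cambridge University Press, 2002.

\bibitem{MS} K. Mazowiecka and A. Schikorra, {\it Fractional div-curl quantities and applications to nonlocal geometric equations}, J. Funct. Anal. 275 (2018), 1--44.

\bibitem{Nir} L. Nirenberg, {\it On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

\bibitem{Riv} T. Rivi\`ere, {\it Conservation laws for conformally invariant variational problems}, Invent. Math. 168 (2007), 1--22.

\bibitem{Sch1} A. Schikorra, {\it Regularity of $n/2$-harmonic maps into spheres}, J. Differential Equations 252 (2012), 1862--1911.

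\bibitem{Sch2} A. Schikorra, {\it Interior and boundary-regularity for fractional harmonic maps on domains}, arXiv:1103.5203 (2011).

\bibitem{Sch3} A. Schikorra, {\it $\varepsilon$-regularity for systems involving non-local, antisymmetric operators}, Calc. Var. Partial Differential Equations 54 (2015), 3531--3570.

\bibitem{SU} R. Schoen and K. Uhlenbeck, {\it Boundary regularity and the Dirichlet problem for harmonic maps}, J. Differential Geom. 18 (1983), 253--268.

\bibitem{Tao1} T. Tao, {\it Global regularity of wave maps I. Small critical Sobolev norm in high dimension}, Internat. Math. Res. Notices (2001), 299--328.

\bibitem{Tao2} T. Tao, {\it Geometric renormalization of large energy wave maps}, Journ\'ees \'Equations aux D\'eriv\'ees Partielles (2004), Exp. No. XI.

\bibitem{Tay} M.~E. Taylor, {\it Partial Differential Equations III. Nonlinear Equations}, Applied Mathematical Sciences 117, Springer, 1996.

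\end{thebibliography}
\end{document}
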